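\documentclass[reqno]{amsart}

\usepackage[a4paper, centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\ii{\mathrm{i}}
\def\dd{\mathfrak{d}_2}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{lem}[prop]{\bf Lemma}
\newtheorem{rmk}[prop]{\it Remark}
\newtheorem*{thmA}{\bf Theorem A}

\begin{document}

\title[Radial Schur multipliers on products of trees]{Radial Schur multipliers on products of trees via finite Fourier analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L07; Secondary 05C63, 47B10, 47B35}
\keywords{Schur multipliers, products of trees, Hankel matrices, trace norm}

\begin{abstract}
Vergara proved that a bounded radial kernel on a finite product of trees of minimum degree at least $3$ is a Schur multiplier precisely when a weighted Hankel matrix is of trace class. We give a short proof of this theorem, with the same norm estimates. The necessity of the condition, previously obtained from representations of tensor products of Toeplitz algebras, is deduced from Parseval's identity on a finite abelian group. The argument does not assume the case of one tree, which is due to Haagerup, Steenstrup and Szwarc.
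\end{abstract}

\maketitle

\section{Introduction}

A kernel $\phi:X\times X\to\C$ on a set $X$ is called a Schur multiplier if multiplying matrices entrywise by $\phi$ is a bounded operation on $\mathcal{B}(\ell_2(X))$. The norm of this operation is denoted by $\|\phi\|_{cb}$. All that we need to know about it is contained in the following classical factorisation theorem; see \cite[Theorem 5.1]{Pis}.

\begin{thm}[Grothendieck]\label{ThmGro}
Let $C\geq 0$. A kernel $\phi$ on $X$ is a Schur multiplier with $\|\phi\|_{cb}\leq C$ if and only if there are maps $P,Q$ from $X$ to a Hilbert space such that
\begin{align*}
\phi(x,y)=\langle P(x),Q(y)\rangle,\qquad \|P(x)\|^2\leq C,\qquad \|Q(y)\|^2\leq C,\qquad\forall x,y\in X.
\end{align*}
\end{thm}

Put $\N=\{0,1,2,\dots\}$. If $X$ is a connected graph with distance $d$, each function $\dot\phi:\N\to\C$ gives a radial kernel $\phi(x,y)=\dot\phi(d(x,y))$. On a product of graphs, $d$ is the sum of the distances in the factors. For $f:\N\to\C$, we set
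\begin{align*}
\dd f(s)=f(s)-f(s+2).
\end{align*}

Haagerup, Steenstrup and Szwarc \cite{HSS} showed that, on a homogeneous tree of degree at least $3$, the kernel $\phi$ is a Schur multiplier exactly when the Hankel matrix $(\dd\dot\phi(i+j))_{i,j\in\N}$ lies in the trace class $S_1$, and they computed its norm. The extension to products is the main theorem of Vergara's paper \cite{Ver}, and it is the result that we prove here.

\begin{thmA}[Vergara]
Let $X=X_1\times\cdots\times X_N$, where $N\geq1$ and $X_r$ is a tree of minimum degree $d_r\geq 3$. Let $\dot\phi:\N\to\C$ be bounded. The radial kernel $\phi=\dot\phi\circ d$ is a Schur multiplier on $X$ if and only if the matrix
\begin{align*}
H=\left(\tbinom{N+i-1}{N-1}^{\frac12}\tbinom{N+j-1}{N-1}^{\frac12}\,\dd^N\dot\phi(i+j)\right)_{i,j\in\N}
\end{align*}
is of trace class. When this holds, the limits in
\begin{align*}
c_\pm=\frac12\lim_{s\to\infty}\dot\phi(2s)\pm\frac12\lim_{s\to\infty}\dot\phi(2s+1)
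\end{align*}
exist, and
\begin{align*}
\left[\prod_{r=1}^N\frac{d_r-2}{d_r}\right]\|H\|_{S_1}+|c_+|+|c_-|\leq\|\phi\|_{cb}\leq\|H\|_{S_1}+|c_+|+|c_-|.
\end{align*}
\end{thmA}

The trees need not be locally finite. If $d_r=\infty$, the corresponding factor in the product is read as $1$.

The difficulty lies in the necessity of the condition and in the lower bound. Following the method of \cite{HSS}, the proof in \cite{Ver} uses Coburn's theorem to turn $\phi$ into a functional on a tensor product of $N$ Toeplitz algebras. The universal representation of this algebra is split into $2^N$ pieces by a Wold decomposition for doubly commuting isometries. An induction eliminates all but two of the pieces, and $c_\pm$ are recovered from a spectral measure. The existence of the limits is imported from \cite{HSS}. The later treatment in \cite[\S 3]{Ver2}, which gives the exact norm for homogeneous factors, takes its lower bound from the same argument. We know of no other proof.

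We work with finite matrices instead. The paths of length $L$ in a rooted $q$-ary tree form the group $(\Z/q\Z)^L$, and a radial kernel is invariant under its translations. The Fourier transform therefore breaks $\phi$ into one block per character, and Parseval's identity bounds the sum of the trace norms of the blocks. A telescoping sum computes them. Characters that are nontrivial in every factor account for $\|H\|_{S_1}$, and the trivial character accounts for $|c_+|+|c_-|$. Apart from Theorem \ref{ThmGro}, only textbook properties of the trace norm are used.

Several ingredients come from earlier work. Our proof of sufficiency is that of \cite{HSS,Ver} (see also \cite[\S 2.2]{MdlS}), with a shorter argument for the existence of the limits. Lemma \ref{lemHT} is from \cite[\S 3]{Ver}, and the matrix $K$ in \eqref{defK} appears in \cite{HSS} for $N=1$ and in \cite{Ver2} in general. Bounding a Schur norm from below by a normalised trace norm is a standard device, and Lafforgue and de la Salle \cite{LdlS} test Schur multipliers on matrices that they analyse with characters of finite groups. Our blocks are analogous to those in the usual reduction of the Laplacian on a rooted tree \cite{AF,NS}. Finally, Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Wang \cite{GPPW} filter pairs of vertices by the level of their last common ancestor, as we do in \eqref{telescope}, to obtain upper bounds on $S_p$ for $1<p<\infty$. What we contribute is the use of these blocks to obtain the lower bound in Theorem A. The results of \cite{Ver} on hyperbolic graphs and CAT(0) cube complexes are not reproved here.

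Section \ref{sectSuf} contains the sufficiency and the upper bound. Section \ref{sectNec} contains the necessity and the lower bound, and completes the proof of Theorem A.

\section{Sufficient condition for a product of trees}\label{sectSuf}

From here on, $X$, $\dot\phi$, $\phi$ and $H$ are as in Theorem A, and $h=\dd^N\dot\phi$. For $m,n\in\N^N$, we write $|m|=m_1+\cdots+m_N$, and we understand $m\leq n$ and the minimum $m\wedge n$ coordinatewise. The unit vectors of $\N^N$ are $e_1,\dots,e_N$. This section is devoted to the following half of the theorem.

\begin{prop}\label{propSuf}
If $H$ is of trace class, then the limits defining $c_\pm$ exist, $\phi$ is a Schur multiplier, and $\|\phi\|_{cb}\leq\|H\|_{S_1}+|c_+|+|c_-|$.
\end{prop}

\subsection{Trace class matrices}
We put $\|A\|_{S_1}=\infty$ when a matrix $A$ is not of trace class, and we recall three standard facts.
\begin{itemize}
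\item[(a)] If $A_{m,n}=\langle a_m,b_n\rangle$ for vectors in a Hilbert space, then $\|A\|_{S_1}\leq\frac12\sum_m(\|a_m\|^2+\|b_m\|^2)$. Every trace class matrix can be written in this way with $\sum_m\|a_m\|^2=\sum_m\|b_m\|^2=\|A\|_{S_1}$.
\item[(b)] $\|A\|_{S_1}$ is the supremum of the trace norms of the finite principal submatrices of $A$.
\item[(c)] $\|A\|_{S_1}\geq|\langle Au,u\rangle|+|\langle Av,v\rangle|$ whenever $u,v$ are orthonormal.
\end{itemize}

The binomial weights in $H$ disappear if we index by $\N^N$. Define
\begin{align*}
T=\big(h(|m|+|n|)\big)_{m,n\in\N^N}.
\end{align*}
For $M\in\N$, let $T_M$ be the principal submatrix of $T$ on $\Sigma_M=\{m\in\N^N:|m|\leq M\}$.

\begin{lem}\label{lemHT}
We have $\|H\|_{S_1}=\sup_M\|T_M\|_{S_1}=\|T\|_{S_1}$ in $[0,\infty]$.
\end{lem}
\begin{proof}
There are $w_i=\binom{N+i-1}{N-1}$ points $m\in\N^N$ with $|m|=i$. So $W\delta_i=w_i^{-1/2}\sum_{|m|=i}\delta_m$ defines an isometry from $\ell_2(\{0,\dots,M\})$ to $\ell_2(\Sigma_M)$. Comparing entries gives $T_M=WH_MW^*$, where $H_M=(H_{i,j})_{i,j\leq M}$. Hence $\|T_M\|_{S_1}=\|H_M\|_{S_1}$, and (b) applies.
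\end{proof}

\subsection{Proof of sufficiency}
Assume that $H$ is of trace class. By Lemma \ref{lemHT} and (a), we can write
\begin{align}\label{gram}
h(|m|+|n|)=\langle a_m,b_n\rangle,\qquad \sum_{m\in\N^N}\|a_m\|^2=\sum_{n\in\N^N}\|b_n\|^2=\|H\|_{S_1}.
\end{align}

\begin{lem}\label{lemLim}
If $H$ is of trace class, the series $\psi(s)=\sum_{t\in\N^N}h(s+2|t|)$ converges absolutely for each $s\in\N$, and $\psi(s)\to0$ as $s\to\infty$. Moreover, the limits defining $c_\pm$ exist, and
\begin{align}\label{decomp}
\dot\phi(s)=c_++(-1)^sc_-+\psi(s),\qquad\forall s\in\N.
\end{align}
\end{lem}
\begin{proof}
By \eqref{gram} and the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{t\in\N^N}|h(s+2|t|)|=\sum_{t\in\N^N}|\langle a_{t+se_1},b_t\rangle|\leq\Big(\sum_{m_1\geq s}\|a_m\|^2\Big)^{\frac12}\|H\|_{S_1}^{\frac12},
\end{align*}
which is finite and tends to $0$. Now let $\psi_j(s)=\sum_{t\in\N^j}h(s+2|t|)$, so that $\psi_0=h$ and $\psi_N=\psi$. The terms of $\psi_j(s)$ with $t_j\geq1$ add up to $\psi_j(s+2)$, whence $\dd\psi_j=\psi_{j-1}$. It follows that $\dd^N(\dot\phi-\psi)=0$. Thus $\dot\phi-\psi$ is given by a polynomial on the even integers, and by another on the odd integers. Both are bounded, hence constant. As $\psi(s)\to0$, these constants are the two limits of $\dot\phi$, and \eqref{decomp} follows.
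\end{proof}

\begin{proof}[Proof of Proposition \ref{propSuf}]
Choose an end of each $X_r$, and let $p_r:X_r\to X_r$ move every vertex one step towards it. For $x\in X$ and $m\in\N^N$, put $p^mx=(p_1^{m_1}x_1,\dots,p_N^{m_N}x_N)$. For fixed $x$, these points are pairwise distinct. Therefore
\begin{align*}
P(x)=\sum_{m\in\N^N}\delta_{p^mx}\otimes a_m,\qquad Q(y)=\sum_{n\in\N^N}\delta_{p^ny}\otimes b_n
\end{align*}
satisfy $\|P(x)\|^2=\|Q(y)\|^2=\|H\|_{S_1}$.

The rays from $x_r$ and $y_r$ to the chosen end merge at a vertex of the geodesic between $x_r$ and $y_r$. Let $\alpha_r$ and $\beta_r$ be the distances from $x_r$ and $y_r$ to this vertex. Then $|\alpha|+|\beta|=d(x,y)$, and $p^mx=p^ny$ exactly when $(m,n)=(\alpha+t,\beta+t)$ for some $t\in\N^N$. Hence
\begin{align*}
\langle P(x),Q(y)\rangle=\sum_{t\in\N^N}\langle a_{\alpha+t},b_{\beta+t}\rangle=\psi(d(x,y)),
\end{align*}
and $\|\psi\circ d\|_{cb}\leq\|H\|_{S_1}$ by Theorem \ref{ThmGro}. The kernels $1$ and $(-1)^{d(x,y)}=(-1)^{d(x,o)}(-1)^{d(y,o)}$, where $o\in X$ is any vertex, have norm $1$. We conclude by \eqref{decomp}.
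\end{proof}

\section{Necessary condition for a product of trees}\label{sectNec}

In this section we assume that $\phi$ is a Schur multiplier. We fix integers $q_r$ with $2\leq q_r\leq d_r-1$, and we abbreviate
\begin{align*}
q^k=\prod_{r=1}^Nq_r^{k_r}\quad(k\in\Z^N),\qquad \kappa_\pm=\prod_{r=1}^N\Big(1\pm\frac1{q_r}\Big).
\end{align*}

\begin{prop}\label{propNec}
The matrix $H$ is of trace class, and $\dfrac{\kappa_-}{\kappa_+}\|H\|_{S_1}+|c_+|+|c_-|\leq\|\phi\|_{cb}$.
\end{prop}

\subsection{Fourier blocks}
Choose a root in $X_r$. Every vertex has at least $q_r$ neighbours that are farther from the root; label $q_r$ of them by the elements of $\Z/q_r\Z$. Each finite word over $\Z/q_r\Z$ then names a vertex of $X_r$. Two words of lengths $i$ and $j$, whose longest common prefix has length $\ell$, are at distance $i+j-2\ell$.

Fix $L\geq1$ and put
\begin{align*}
G=\prod_{r=1}^N(\Z/q_r\Z)^L,\qquad\Lambda=\{1,\dots,L\}^N.
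\end{align*}
For $g\in G$ and $m\in\Lambda$, let $g|_m\in X$ be the vertex whose $r$-th coordinate is the prefix of length $m_r$ of the $r$-th component of $g$. Two words agree at a position exactly when their difference vanishes there, so
\begin{align}\label{invariance}
d(g|_m,g'|_n)=d\big((g-g')|_m,0|_n\big).
\end{align}
Let $\E$ denote the uniform average. To each character $\chi$ of $G$ we attach the $\Lambda\times\Lambda$ matrix
\begin{align*}
A^\chi_{m,n}=\E_{g\in G}\big[\chi(g)\,\phi(g|_m,0|_n)\big].
\end{align*}
The next lemma is the only place where the hypothesis on $\phi$ is used.

\begin{lem}\label{lemParseval}
We have $\sum_\chi\|A^\chi\|_{S_1}\leq L^N\|\phi\|_{cb}$.
\end{lem}
\begin{proof}
Take $P,Q$ from Theorem \ref{ThmGro} with $C=\|\phi\|_{cb}$, and set
\begin{align*}
P^\chi_m=\E_g\big[\chi(g)P(g|_m)\big],\qquad Q^\chi_n=\E_g\big[\chi(g)Q(g|_n)\big].
\end{align*}
By \eqref{invariance},
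\begin{align*}
\langle P^\chi_m,Q^\chi_n\rangle=\E_{g,g'}\big[\chi(g-g')\,\phi(g|_m,g'|_n)\big]=A^\chi_{m,n}.
\end{align*}
Parseval's identity gives $\sum_\chi\|P_m^\chi\|^2=\E_g\|P(g|_m)\|^2\leq\|\phi\|_{cb}$, and likewise for $Q$. So, by (a),
\begin{align*}
\sum_\chi\|A^\chi\|_{S_1}\leq\frac12\sum_{m\in\Lambda}\sum_\chi\big(\|P^\chi_m\|^2+\|Q^\chi_m\|^2\big)\leq L^N\|\phi\|_{cb}.
\end{align*}
\end{proof}

\subsection{Estimates for the blocks}
The characters of $(\Z/q_r\Z)^L$ are the maps
\begin{align*}
g\mapsto\exp\big(2\pi\ii(\xi_1g_1+\cdots+\xi_Lg_L)/q_r\big),\qquad\xi\in(\Z/q_r\Z)^L.
\end{align*}
The \emph{depth} of such a character is the position of the last nonzero entry of $\xi$, or $0$ if $\xi=0$. A character $\chi=\chi_1\otimes\cdots\otimes\chi_N$ of $G$ has depth $k\in\N^N$ if each $\chi_r$ has depth $k_r$. For $k\in\Lambda$, the number of characters of depth $k$ is
\begin{align}\label{count}
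\prod_{r=1}^N(q_r-1)q_r^{k_r-1}=\kappa_-\,q^k.
\end{align}

\begin{lem}\label{lemBlock}
Let $0\leq M<L$, and let $\chi$ have depth $k\in\{1,\dots,L-M\}^N$. Then
\begin{align*}
\|A^\chi\|_{S_1}\geq\frac{q^{-k}}{\kappa_+}\|T_M\|_{S_1}.
\end{align*}
\end{lem}
\begin{proof}
We first compute in the single factor $X_r$. Let $U_l$ be the set of $g\in(\Z/q_r\Z)^L$ whose first $l$ letters vanish. For $1\leq i,j\leq L$ and any $f:\N\to\C$,
\begin{align}\label{telescope}
f\big(d(g|_i,0|_j)\big)=f(i+j)+\sum_{l=1}^{i\wedge j}\mathbf 1_{U_l}(g)\,\dd f(i+j-2l).
\end{align}
Indeed, if the longest common prefix of $g|_i$ and $0|_j$ has length $\ell$, the sum runs over $1\leq l\leq\ell$ and telescopes to $f(i+j-2\ell)-f(i+j)$. Since $\chi_r$ has depth $k_r\geq1$, its average is $0$. The average of $\chi_r\mathbf 1_{U_l}$ is $q_r^{-l}$ if $l\geq k_r$, and $0$ otherwise. Therefore
\begin{align*}
\E_g\big[\chi_r(g)f\big(d(g|_i,0|_j)\big)\big]=\sum_{l=k_r}^{i\wedge j}q_r^{-l}\,\dd f(i+j-2l).
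\end{align*}
The distance in $X$ is the sum of the distances in the factors. We may thus apply this formula for $r=1,\dots,N$ in turn, with $f$ a translate of $\dd^{r-1}\dot\phi$ at the $r$-th step. The result is
\begin{align*}
A^\chi_{m,n}=\sum_{k\leq l\leq m\wedge n}q^{-l}\,h(|m|+|n|-2|l|),\qquad\forall m,n\in\Lambda.
\end{align*}
In particular, the principal submatrix of $A^\chi$ on $k+\Sigma_M\subset\Lambda$ is $q^{-k}K$, where
\begin{align}\label{defK}
K_{m,n}=\sum_{0\leq t\leq m\wedge n}q^{-t}\,T_{m-t,n-t},\qquad m,n\in\Sigma_M.
\end{align}

It remains to compare $K$ with $T_M$. For a $\Sigma_M\times\Sigma_M$ matrix $B$, let $(\tau_rB)_{m,n}=B_{m-e_r,n-e_r}$, read as $0$ if $m_r=0$ or $n_r=0$. The maps $\tau_r$ commute and are nilpotent. They do not increase the trace norm, because $\tau_rB$ is a principal submatrix of $B$ padded with zeros. Now \eqref{defK} says that $K=\prod_r(I-\tau_r/q_r)^{-1}T_M$. Hence
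\begin{align*}
\|T_M\|_{S_1}=\Big\|\prod_{r=1}^N\Big(I-\frac{\tau_r}{q_r}\Big)K\Big\|_{S_1}\leq\kappa_+\|K\|_{S_1}\leq\kappa_+\,q^k\|A^\chi\|_{S_1}.
\end{align*}
\end{proof}

We write $A^{\mathbf 1}$ for the block of the trivial character.

\begin{lem}\label{lemTrivial}
If the limits defining $c_\pm$ exist, then
\begin{align*}
\liminf_{L\to\infty,\ L\text{ even}}L^{-N}\|A^{\mathbf 1}\|_{S_1}\geq|c_+|+|c_-|.
\end{align*}
\end{lem}
\begin{proof}
Put $\varepsilon(s)=\sup_{j\geq s}|\dot\phi(j)-c_+-(-1)^jc_-|$, which tends to $0$. The distance $d(g|_m,0|_n)$ has the parity of $|m|+|n|$ and is at least $|m_1-n_1|$. Consequently,
\begin{align*}
\big|A^{\mathbf 1}_{m,n}-c_+-(-1)^{|m|+|n|}c_-\big|\leq\varepsilon(|m_1-n_1|).
\end{align*}
For even $L$, the vectors $u_\pm=L^{-N/2}\big((\pm1)^{|m|}\big)_{m\in\Lambda}$ are orthonormal, and so
\begin{align*}
\big|L^{-N}\langle A^{\mathbf 1}u_\pm,u_\pm\rangle-c_\pm\big|\leq L^{-2N}\sum_{m,n\in\Lambda}\varepsilon(|m_1-n_1|)\leq\frac2L\sum_{s=0}^{L-1}\varepsilon(s).
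\end{align*}
The right-hand side tends to $0$, and the lemma follows from (c).
\end{proof}

\subsection{Proof of necessity}

\begin{proof}[Proof of Proposition \ref{propNec}]
Let $0\leq M<L$. By \eqref{count} and Lemma \ref{lemBlock}, each of the $(L-M)^N$ depths in $\{1,\dots,L-M\}^N$ contributes at least $\frac{\kappa_-}{\kappa_+}\|T_M\|_{S_1}$ to the sum in Lemma \ref{lemParseval}. The trivial character has none of these depths. Dividing by $L^N$, we get
\begin{align}\label{main}
\Big(1-\frac ML\Big)^N\frac{\kappa_-}{\kappa_+}\|T_M\|_{S_1}+L^{-N}\|A^{\mathbf 1}\|_{S_1}\leq\|\phi\|_{cb}.
\end{align}
Discarding the second term and letting $L\to\infty$ shows that $\sup_M\|T_M\|_{S_1}<\infty$. So $H$ is of trace class by Lemma \ref{lemHT}, and the limits defining $c_\pm$ exist by Lemma \ref{lemLim}. Now keep the second term in \eqref{main} and let $L\to\infty$ through even values. Lemma \ref{lemTrivial} gives
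\begin{align*}
\frac{\kappa_-}{\kappa_+}\|T_M\|_{S_1}+|c_+|+|c_-|\leq\|\phi\|_{cb},
\end{align*}
and we take the supremum over $M$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition \ref{propSuf} gives the sufficiency, the existence of the limits and the upper bound. Proposition \ref{propNec} gives the necessity, and a lower bound with constant
\begin{align*}
\frac{\kappa_-}{\kappa_+}=\prod_{r=1}^N\frac{q_r-1}{q_r+1}.
\end{align*}
Take $q_r=d_r-1$ if $d_r$ is finite, and let $q_r\to\infty$ otherwise.
\end{proof}

\begin{rmk}
The lower bound in \cite[Proposition 2.1]{Ver} concerns the more general kernels $\phi(x,y)=f(d(x_1,y_1),\dots,d(x_N,y_N))$, under the assumption that $f(n)-c_+-(-1)^{|n|}c_-\to0$ as $|n|\to\infty$. Lemmas \ref{lemParseval}--\ref{lemTrivial} and inequality \eqref{main} cover these too, after two changes of notation. One takes $T_{m,n}$ to be the value at $m+n$ of the function obtained by applying $\dd$ to $f$ once in each variable, and one sets $\varepsilon(s)=\sup_{|n|\geq s}|f(n)-c_+-(-1)^{|n|}c_-|$.
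\end{rmk}

\begin{thebibliography}{99}

\bibitem{AF}
C.~Allard and R.~Froese.
\newblock A Mourre estimate for a Schr\"odinger operator on a binary tree.
\newblock {\em Rev. Math. Phys.} 12 (2000). arXiv:math-ph/9807007.

\bibitem{GPPW}
A.~M. Gonz\'alez-P\'erez, J.~Parcet, J.~P\'erez Garc\'ia and S.~Wang.
\newblock Radial Schur multipliers on trees and the failure of Fourier-Schur transference.
\newblock arXiv:2610.15881, 2026.

\bibitem{HSS}
U.~Haagerup, T.~Steenstrup and R.~Szwarc.
\newblock Schur multipliers and spherical functions on homogeneous trees.
\newblock {\em Internat. J. Math.} 21 (2010), no.~10, 1337--1382.

\bibitem{LdlS}
V.~Lafforgue and M.~de la Salle.
\newblock Noncommutative $L^p$-spaces without the completely bounded approximation property.
\newblock {\em Duke Math. J.} 160 (2011), 71--116.

\bibitem{MdlS}
T.~Mei and M.~de la Salle.
\newblock Complete boundedness of the heat semigroups on the von Neumann algebra of hyperbolic groups.
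\newblock arXiv:1405.5178, 2014.

\bibitem{NS}
K.~Naimark and M.~Solomyak.
\newblock Eigenvalue estimates for the weighted Laplacian on metric trees.
\newblock {\em Proc. London Math. Soc.} 80 (2000), 690--724.

\bibitem{Pis}
G.~Pisier.
\newblock {\em Similarity problems and completely bounded maps}, second edition.
\newblock Lecture Notes in Mathematics 1618, Springer, 2001.

\bibitem{Ver}
I.~Vergara.
\newblock Radial Schur multipliers on some generalisations of trees.
\newblock arXiv:1803.06692, 2018.

\bibitem{Ver2}
I.~Vergara.
\newblock Positive definite radial kernels on homogeneous trees and products.
\newblock arXiv:1907.11476, 2019.

\end{thebibliography}

\end{document}
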